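\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FF}{\mathcal F}
\newcommand{\bsl}{\backslash}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[The linear action on the plane and Farey fraction statistics]{The linear action of subgroups of $\SL(2,\Z)$ and a short proof of Heersink's theorems on Farey fraction statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heersink proved that the Farey fractions selected by cosets of a finite index subgroup $H\subseteq\SL(2,\Z)$ equidistribute and have a limiting gap measure with a continuous, piecewise real-analytic density. He also solved the Erd\H{o}s--Sz\"usz--Tur\'an problem for these fractions. We give a short, self-contained proof of both results that uses no Poincar\'e section, no mixing, and no equidistribution of horocycles. The only dynamical fact needed is the ergodicity of $H$ on $\R^2$, whose proof is included.
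\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Since the papers of Elkies and McMullen \cite{EM} and of Marklof and Str\"ombergsson \cite{MS}, a standard way to find the gap distribution of an arithmetic sequence has been to prove that certain long orbits equidistribute in a homogeneous space. Hall's gap distribution for Farey fractions \cite{Hall} was recovered in this way by Marklof \cite{M2}, and by Athreya and Cheung \cite{AC}, who built a Poincar\'e section for the horocycle flow. Heersink \cite{H1} lifted their section to finite covers. He thereby treated the subsets of Farey fractions attached to an arbitrary finite index subgroup of $\SL(2,\Z)$, extending results of Boca, Heersink, and Spiegelhalter \cite{BHS} on divisibility constraints.

In this paper, we reprove the two main theorems of \cite{H1} by counting in the plane. Apart from basic analysis, we assume only the elementary asymptotic count of Farey fractions in an interval and the finiteness of the volume of $\SL(2,\Z)\bsl\SL(2,\R)$.

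Write $\FF(Q)$ for the set of reduced fractions $\frac aq\in[0,1]$ with $1\le q\le Q$. The \emph{gap distribution measure} of a set $A=\{x_0<\cdots<x_N\}$ is the probability measure $\nu_A$ that puts mass $\frac1N$ at each of the numbers
\[\frac{N(x_j-x_{j-1})}{x_N-x_0},\qquad 1\le j\le N.\]
The \emph{limiting gap measure} of a sequence $(A_n)$ is the weak limit of $(\nu_{A_n})$. As in \cite[Section 5.3]{H1}, a function is \emph{piecewise real-analytic} if it is real-analytic outside a set with finitely many points in each bounded interval.

Let $G=\SL(2,\R)$ and $\Gamma=\SL(2,\Z)$. Throughout, we fix a finite index subgroup $H\subseteq\Gamma$, a nonempty set $M\subseteq\Gamma/H$ that is mapped into itself by left multiplication by $\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$, and an interval $I\subseteq[0,1]$ of length $|I|>0$. With $\frac{a'}{q'}$ denoting the successor of $\frac aq$ in $\FF(Q)$, and $\frac{Q+1}{Q}$ taken as the successor of $\frac11$, put
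\[\FF_M(Q)=\left\{\frac aq\in\FF(Q):\begin{pmatrix}q'&a'\\-q&-a\end{pmatrix}H\in M\right\},\qquad \FF_{I,M}(Q)=\FF_M(Q)\cap I.\]
The first result is \cite[Theorem 1]{H1}.

\begin{theorem}[Heersink]\label{T1}
As $Q\to\infty$, the sets $\FF_M(Q)$ equidistribute in $[0,1]$. The sequence $(\FF_{I,M}(Q))$ has a limiting gap measure, and this measure has a continuous, piecewise real-analytic density.
\end{theorem}

When $H$ is a principal congruence subgroup, this covers the fractions whose numerator and denominator lie in prescribed residue classes \cite[Corollary 1]{H1}.

Erd\H{o}s, Sz\"usz, and Tur\'an \cite{EST} asked whether the Lebesgue measure $\lambda$ of the set of $\xi\in[0,1]$ lying within $\alpha/q^2$ of a reduced fraction with denominator $q\in[n,cn]$ converges as $n\to\infty$. Kesten and S\'os \cite{KS} showed that it does, and formulas for the limit appear in \cite{XZ} and \cite{Boca}. The second result is the extension of this to $\FF_M(Q)$ in \cite[Theorem 2]{H1}.

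\begin{theorem}[Heersink]\label{T2}
Fix $\alpha>0$ and $c\ge1$. Let $S_{I,M}(n,\alpha,c)$ be the set of $\xi\in I$ such that $|q\xi-a|\le\alpha/q$ for some $\frac aq\in\FF_M(\lfloor nc\rfloor)$ with $q\ge n$. There is a number $\varrho_M(\alpha,c)$, independent of $I$, such that
\[\lim_{n\to\infty}\lambda(S_{I,M}(n,\alpha,c))=|I|\,\varrho_M(\alpha,c).\]
\end{theorem}

The proof in \cite{H1} constructs a section, analyzes its return time globally, obtains the equidistribution of long horocycle segments from mixing, and transfers that equidistribution back to the section. Heersink later obtained the existence of the limits in all dimensions \cite{H2}, without a statement on the regularity of the density. That argument follows Marklof \cite{M1,M2} and also rests on the equidistribution of horospheres. For Veech surfaces, piecewise analyticity is proved by means of Poincar\'e sections in \cite{UW,KSW}.

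Two observations replace this machinery. First, the denominators $(q,q')$ of a pair of Farey neighbors form a point of $\Z^2$, and they determine the pair up to an integer translation. So after rescaling, every limit of their counting measures has a bounded density. Changing the basis of $\Z^2$ formed by the pair moves the fractions by only $O(Q^{-2})$, so this density is $H$-invariant, and hence constant. Second, the gaps below a given size are governed by finitely many linear inequalities in $(q,q')$. Large gaps need no analysis, because the normalized gaps have mean $1$.

Several ingredients are borrowed. The scheme of identifying a limit measure by domination, invariance, and ergodicity is Mirzakhani's \cite[Theorem 6.4]{Mi}. It is applied to square-tiled surfaces in \cite{DGZZ} and explained for primitive vectors of $\Z^2$ in \cite{AH}. The count that we obtain from it, Proposition \ref{P2}, is a form of the equidistribution of Farey points in \cite{H1,H2,M1}, so only its proof is new. The description of a gap as a least slope, and of its distribution by polygons and hyperbolas, appears in \cite{H1,UW,KSW}. Finiteness bounds like that of Section \ref{sec:4.1} occur in \cite{BHS} and \cite[Section 5.3]{H1}. Applying such a bound at the outset is what removes the case analysis of \cite[Section 5.1]{H1}.

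In Section \ref{sec:2}, we recall why $H$ acts ergodically on the plane. In Section \ref{sec:3}, we introduce coordinates on $\FF_M(Q)$ and reduce Theorem \ref{T1} to two propositions, which are proved in Sections \ref{sec:4} and \ref{sec:5}. Section \ref{sec:6} contains the proof of Theorem \ref{T2}.

\section{The ergodicity of $H$ on $\R^2$}\label{sec:2}

The following lemma is the dual form of Hedlund's theorem on the ergodicity of the horocycle flow \cite{He}. The proof is the standard Mautner-type argument (see \cite{BM}). Matrices act on column vectors.

\begin{lemma}\label{L1}
If $f:\R^2\to\R$ is bounded and Borel, and $f\circ h=f$ a.e.\ for each $h\in H$, then $f$ is constant a.e.
\end{lemma}

\begin{proof}
Since $H$ is countable, we may change $f$ on a null set to make it invariant everywhere. Then $\Phi(g)=f(ge_1)$, with $e_1=\binom10$, is a bounded function on $H\bsl G$. This space has finite invariant measure, so $\Phi\in L^2(H\bsl G)$. Right translation is a strongly continuous unitary action on $L^2(H\bsl G)$. Hence
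\[\Delta(g)=\|\Phi(\,\cdot\,g)-\Phi\|_2\]
is continuous on $G$, and $\Delta(g_1gg_2)=\Delta(g)$ whenever $\Delta(g_1)=\Delta(g_2)=0$.

The matrices $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ fix $e_1$, so $\Delta(u_t)=0$. Put $v_c=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. If $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ and $c\ne0$, then $g=u_{(a-1)/c}\,v_c\,u_{(d-1)/c}$, and so $\Delta(g)=\Delta(v_c)$. By continuity, this equality also holds when $c=0$. In particular, $\Delta$ vanishes at $\left(\begin{smallmatrix}t&0\\0&1/t\end{smallmatrix}\right)$. Conjugating by this matrix gives $\Delta(v_c)=\Delta(v_{c/t^2})$, which tends to $0$ as $t\to\infty$. Thus $\Delta\equiv0$, and $\Phi$ is constant a.e.\ by Fubini's theorem. A subset of $\R^2$ is null if and only if its preimage under $g\mapsto ge_1$ is Haar null, so $f$ is constant a.e.
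\end{proof}

\section{Coordinates on $\FF_M(Q)$ and the proof of Theorem \ref{T1}}\label{sec:3}

From now on, we write the elements of $\Gamma$ as
\[\gamma=\begin{pmatrix}q&a\\q'&a'\end{pmatrix},\]
where $\frac{a'}{q'}$ need not be the successor of $\frac aq$. The first row determines the second up to adding an integer multiple of $(q,a)$. Since $\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ permutes the finite set $M$, the condition
\begin{equation}\label{e31}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\gamma H=\begin{pmatrix}q'&a'\\-q&-a\end{pmatrix}H\in M
\end{equation}
therefore depends only on $(q,a)$. Let $V$ be the set of primitive row vectors $(q,a)$ that satisfy it. Then $VH=V$ and
\[\FF_M(Q)=\left\{\tfrac aq\in[0,1]:(q,a)\in V,\ 0<q\le Q\right\}.\]
Let $\Sigma$ be the set of cosets $\gamma H$ satisfying \eqref{e31}, so that $\#\Sigma=\#M$. For a coset $\sigma=\gamma H$, put
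\[V_\sigma=V\gamma^{-1}=\{(m,l)\in\Z^2:(mq+lq',ma+la')\in V\}.\]
This set depends only on $\sigma$, because $VH=V$.

Define measures on $\R^2$ and a triangle by
\[\rho_{Q,\sigma}=\frac1{Q^2}\sum_{\substack{\gamma\in\sigma\\ q\ne0,\ a/q\in I}}\delta_{(q/Q,\,q'/Q)},\qquad D=\{(x,y):0<y\le x\le1\}.\]
Each primitive vector $(q,a)$ with $q>0$ is the first row of exactly one $\gamma\in\Gamma$ with $0<q'\le q$. Consequently,
\begin{equation}\label{e32}
\#(\FF(Q)\cap I)=Q^2\sum_{\sigma\in\Gamma/H}\rho_{Q,\sigma}(D),\qquad \#\FF_{I,M}(Q)=Q^2\sum_{\sigma\in\Sigma}\rho_{Q,\sigma}(D).
\end{equation}

Next we compute the gaps. If $(x,y)=(q/Q,q'/Q)$ and the denominators below are nonzero, then
\begin{equation}\label{e33}
Q^2\left(\frac{ma+la'}{mq+lq'}-\frac aq\right)=\frac{l}{x(mx+ly)}.
\end{equation}
Accordingly, we define for $(x,y)\in D$
\begin{equation}\label{e34}
R_\sigma(x,y)=\min\left\{\frac{l}{x(mx+ly)}:(m,l)\in V_\sigma,\ l\ge1,\ 0<mx+ly\le1\right\},
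\end{equation}
where $\min\emptyset=\infty$. (Section \ref{sec:4.1} shows that the minimum exists.) Suppose that $\frac aq\in\FF_{I,M}(Q)$ is not the last element, and let $\gamma\in\sigma$ be its matrix with $0<q'\le q$. The pairs $(m,l)$ in \eqref{e34} correspond exactly to the vectors of $V$ whose denominator lies in $(0,Q]$ and whose fraction exceeds $\frac aq$. By \eqref{e33}, the gap following $\frac aq$ in $\FF_{I,M}(Q)$ thus has length $Q^{-2}R_\sigma(q/Q,q'/Q)$.

We need two facts.

\begin{proposition}\label{P1}
For each $c>0$, the set $\{R_\sigma\le c\}\subseteq D$ has a boundary of area $0$. The function $c\mapsto\area\{R_\sigma\le c\}$ vanishes on $[0,1)$, and is continuously differentiable and piecewise real-analytic on $[0,\infty)$.
\end{proposition}

\begin{proposition}\label{P2}
Let $\kappa=6/(\pi^2[\Gamma:H])$. If $\sigma\in\Gamma/H$, and $\phi:\R^2\to\R$ is bounded, compactly supported, and continuous a.e., then
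\[\lim_{Q\to\infty}\int\phi\,d\rho_{Q,\sigma}=\kappa|I|\int\phi\,dx\,dy.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\theta=\kappa\,\#M/2$. By \eqref{e32} and Proposition \ref{P2}, we have $\#\FF_{I,M}(Q)\sim\theta|I|Q^2$. This holds for every $I$, which proves equidistribution.

Write $\FF_{I,M}(Q)=\{\beta_0<\cdots<\beta_N\}$, and let $\nu_Q$ be its gap distribution measure. Equidistribution gives $\beta_N-\beta_0\to|I|$, and so $Q^2(\beta_N-\beta_0)/N\to1/\theta$. For $c>0$, the formula for the gaps and the two propositions give
\[\frac{\#\{j:Q^2(\beta_j-\beta_{j-1})\le c\}}{N}=\frac{Q^2}{N}\sum_{\sigma\in\Sigma}\rho_{Q,\sigma}\{R_\sigma\le c\}+O\Big(\frac1N\Big)\longrightarrow F(c),\]
where
\[F(c)=\frac2{\#M}\sum_{\sigma\in\Sigma}\area\{R_\sigma\le c\}.\]
The left side is monotone in $c$ and $F$ is continuous, so $\nu_Q[0,\xi]\to F(\xi/\theta)$ for every $\xi\ge0$. Each $\nu_Q$ has mean $1$, whence $\nu_Q[0,\xi]\ge1-1/\xi$ for $\xi>0$. Therefore $F(c)\to1$ as $c\to\infty$, and $\nu_Q$ converges weakly to the probability measure with density $\theta^{-1}F'(\xi/\theta)$. By Proposition \ref{P1}, this density is continuous and piecewise real-analytic.
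\end{proof}

\section{The gap function $R_\sigma$}\label{sec:4}

In this section, we prove Proposition \ref{P1}. Every term in \eqref{e34} is at least $1$, so $\{R_\sigma\le c\}$ is empty for $c<1$. It suffices to fix $C>1$ and prove the remaining assertions for $0<c<C$.

\subsection{Finitely many polygons suffice}\label{sec:4.1}

Suppose that a term in \eqref{e34} is at most $C$. Then $l\le Cx(mx+ly)\le Cx$. Also, $0<mx+ly\le1$ and $0<y\le1$ give $|m|x\le l$. Hence
\begin{equation}\label{e41}
1\le l\le C,\qquad |m|\le C.
\end{equation}
So only finitely many terms lie below any given bound, and for $c<C$ the condition $R_\sigma\le c$ involves only the pairs in \eqref{e41}.

The lines $mx+ly=0$ and $mx+ly=1$, for the pairs in \eqref{e41}, cut the interior of $D$ into finitely many open convex polygons. On such a polygon $P$, the set of pairs $(m,l)\in V_\sigma$ that satisfy both \eqref{e41} and $0<mx+ly\le1$ is constant. If this set is empty, then $R_\sigma>C$ on $P$. Otherwise, let $s$ be the largest ratio $m/l$ that occurs in it. The term belonging to $(m,l)$ equals $1/(x(y+\frac mlx))$. Therefore $y+sx>0$ on $P$, and
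\begin{equation}\label{e42}
P\cap\{R_\sigma\le c\}=\{(x,y)\in P:x(y+sx)\ge1/c\}\qquad(0<c<C).
\end{equation}
In particular, the boundary of $\{R_\sigma\le c\}$ lies in finitely many lines and hyperbolas, and so has area $0$.

\subsection{The area is continuously differentiable and piecewise real-analytic}\label{sec:4.2}

We apply the area-preserving shear $(x,y)\mapsto(x,y+sx)$ to \eqref{e42} and sum over the polygons. Proposition \ref{P1} then follows from the next lemma, with $t=1/c$.

\begin{lemma}\label{L2}
Let $P\subseteq(0,b)^2$ be an open convex polygon. Then $A(t)=\area\{(x,y)\in P:xy\ge t\}$ is continuously differentiable on $(0,\infty)$, and real-analytic there outside a finite set.
\end{lemma}

\begin{proof}
The substitution $u=xy$ gives
\[A(t)=\int_t^\infty L(u)\,du,\qquad L(u)=\int_{u/b}^b\mathbf 1_P\Big(x,\frac ux\Big)\frac{dx}x.\]
For $u>0$, the hyperbola $xy=u$ meets $\partial P$ in finitely many points. So $L$ is continuous at $u$ by dominated convergence, and $A'=-L$.

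For all but finitely many $u_0>0$, the hyperbola $xy=u_0$ contains no vertex of $P$ and is tangent to no line containing an edge. For $u$ near such a $u_0$, the hyperbola $xy=u$ crosses $\partial P$ transversally at a fixed even number of points. By the implicit function theorem, their abscissas $x_1(u)<\cdots<x_{2k}(u)$ are real-analytic in $u$. Hence so is $L(u)=\sum_{i=1}^k\log(x_{2i}(u)/x_{2i-1}(u))$.
\end{proof}

\section{The convergence of $\rho_{Q,\sigma}$}\label{sec:5}

We now prove Proposition \ref{P2}. It is enough to show that $\rho_{Q,\sigma}\to\kappa|I|\,dx\,dy$ vaguely, that is, against test functions in $C_c(\R^2)$. Since the limit is absolutely continuous, the Portmanteau theorem then extends the convergence to the stated class of functions.

\subsection{Every limit has a bounded density}

If $q\ne0$, the first column of $\gamma$ determines $a$ modulo $q$, because $aq'\equiv-1\pmod q$. So at most two matrices with $a/q\in[0,1]$ have a given first column, and
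\[\rho_{Q,\sigma}\le\frac2{Q^2}\sum_{z\in\Z^2}\delta_{z/Q}.\]
The right side tends vaguely to $2\,dx\,dy$. Hence every sequence of values $Q\to\infty$ has a subsequence along which, for all $\sigma\in\Gamma/H$,
\[\rho_{Q,\sigma}\to f_\sigma\,dx\,dy\quad\text{vaguely},\qquad 0\le f_\sigma\le2.\]
We fix such a subsequence. It remains to show that $f_\sigma=\kappa|I|$ a.e.

\subsection{The density is constant}

Let $g=(g_{ij})\in\Gamma$. We claim that
\begin{equation}\label{e51}
f_{g\sigma}\circ g=f_\sigma\quad\text{a.e.}
\end{equation}
Take $\phi\in C_c(\R^2)$ whose support avoids the lines $x=0$ and $g_{11}x+g_{12}y=0$. The implied constants below depend on $g$ and $\phi$. The map $\gamma\mapsto g\gamma$ is a bijection from $\sigma$ to $g\sigma$, and it multiplies first columns by $g$. Writing $(\tilde q,\tilde a)$ for the first row of $g\gamma$, we get
\[\int\phi\circ g^{-1}\,d\rho_{Q,g\sigma}-\int\phi\,d\rho_{Q,\sigma}=\frac1{Q^2}\sum_\gamma\phi\Big(\frac qQ,\frac{q'}Q\Big)\left(\mathbf 1_I\Big(\frac{\tilde a}{\tilde q}\Big)-\mathbf 1_I\Big(\frac aq\Big)\right),\]
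where the sum is over the $\gamma\in\sigma$ with $\phi(q/Q,q'/Q)\ne0$. These matrices satisfy $|q|\asymp|\tilde q|\asymp Q$ and $|q'|\ll Q$. By \eqref{e33},
\[\frac{\tilde a}{\tilde q}-\frac aq=\frac{g_{12}}{q\tilde q}=O(Q^{-2}).\]
So a term vanishes unless $a/q$ is within $O(Q^{-2})$ of an endpoint of $I$. For each of the $O(Q)$ values of $q$, this leaves $O(1)$ values of $a$. It then leaves $O(1)$ values of $q'$, since $(q,a)$ determines $q'$ modulo $q$. The difference of the two integrals is therefore $O(1/Q)$.

Passing to the limit and using $\det g=1$, we obtain $\int\phi\cdot(f_{g\sigma}\circ g)\,dx\,dy=\int\phi f_\sigma\,dx\,dy$. The two excluded lines have area $0$, so \eqref{e51} follows.

Now take $\sigma=H$ in \eqref{e51}. Letting $g$ range over $H$ shows that $f_H$ is $H$-invariant, so by Lemma \ref{L1} it equals a constant $K$ a.e. Letting $g$ range over $\Gamma$ then shows that every $f_\sigma$ equals $K$ a.e.

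\subsection{The value of the constant}

Let $\varphi$ and $\tau$ be the totient and divisor functions. M\"obius inversion gives the classical count
\[\#(\FF(Q)\cap I)=\sum_{q\le Q}\big(|I|\varphi(q)+O(\tau(q))\big)\sim\frac3{\pi^2}|I|Q^2.\]
The triangle $D$ has area $\frac12$ and a null boundary, so $\rho_{Q,\sigma}(D)\to K/2$ along our subsequence. The first identity in \eqref{e32} now yields $[\Gamma:H]K/2=3|I|/\pi^2$, that is, $K=\kappa|I|$. This proves Proposition \ref{P2} and completes the proof of Theorem \ref{T1}.

\begin{remark}
Because it passes to subsequences, this argument gives no rate of convergence. None is asserted in Theorems \ref{T1} and \ref{T2}.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{sec:6}

Let $E_n=\{\frac aq\in\R:(q,a)\in V,\ n\le q\le cn\}$. For $r=\frac aq\in E_n$, put
\[J(r)=\left[r-\frac\alpha{q^2},\,r+\frac\alpha{q^2}\right],\qquad J^*(r)=J(r)\setminus\bigcup_{r'\in E_n,\ r'>r}J(r').\]
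The sets $J^*(r)$ partition the union of the intervals $J(r)$. Every $J(r)$ has radius at most $\alpha/n^2$. Hence $S_{I,M}(n,\alpha,c)$ and $\bigcup_{r\in E_n\cap I}J^*(r)$ can differ only within distance $\alpha/n^2$ of the endpoints of $I$, and
\begin{equation}\label{e61}
\lambda(S_{I,M}(n,\alpha,c))=\sum_{r\in E_n\cap I}\lambda(J^*(r))+O(\alpha/n^2).
\end{equation}

Attach to $r$ its matrix $\gamma$ with $0<q'\le q$, and let $\sigma=\gamma H\in\Sigma$. The point $(x,y)=(q/n,q'/n)$ lies in $D_c=\{0<y\le x,\ 1\le x\le c\}$. We rescale by $\xi\mapsto n^2(\xi-r)$ and use \eqref{e33} with $Q=n$. This gives $\lambda(J^*(r))=n^{-2}\phi_\sigma(x,y)$, where
\[\phi_\sigma(x,y)=\lambda\left(\Big[-\frac\alpha{x^2},\frac\alpha{x^2}\Big]\setminus\bigcup\Big[\frac l{xw}-\frac\alpha{w^2},\,\frac l{xw}+\frac\alpha{w^2}\Big]\right),\qquad w=mx+ly,\]
and the union runs over the pairs $(m,l)\in V_\sigma$ with $l\ge1$ and $1\le w\le c$. We set $\phi_\sigma=0$ outside $D_c$.

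An interval in the union can meet $[-\alpha/x^2,\alpha/x^2]$ only if $l/(xw)\le2\alpha$. This forces $l\le2\alpha c^2$, and then $|m|\le|w-ly|\le c(1+l)$. So only finitely many pairs matter. It follows that $\phi_\sigma$ is continuous away from $\partial D_c$ and finitely many lines of the form $w=1$ or $w=c$. Also, $0\le\phi_\sigma\le2\alpha$.

The sum in \eqref{e61} equals $\sum_{\sigma\in\Sigma}\int\phi_\sigma\,d\rho_{n,\sigma}$. By Proposition \ref{P2}, it converges to $|I|\varrho_M(\alpha,c)$, where
\[\varrho_M(\alpha,c)=\frac6{\pi^2[\Gamma:H]}\sum_{\sigma\in\Sigma}\int_{D_c}\phi_\sigma\,dx\,dy.\]
This number does not depend on $I$, and Theorem \ref{T2} is proved.\qed

\end{document}
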